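\documentclass[prl,aps,amsmath,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\begin{document}

\title{Optical $S$ matrix and the limits of Poisson's kernel in locally
periodic systems with many channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The optical model splits the scattering of waves into a prompt part,
given by the optical matrix $\langle S\rangle$, and fluctuations, usually
described by Poisson's kernel. For a locally periodic system with one
channel both have been predicted from the unit cell and measured. Here the
prediction for $\langle S\rangle$ is proved for any number of channels,
with evanescent waves, weak disorder and weak losses, up to an error
quadratic in the disorder. Poisson's kernel is less general: at weak
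disorder it holds if and only if the backscattering rates are additive in
the two channel indices. The distribution that replaces it is obtained,
with no adjustable parameter, for two channels with arbitrary rates, and
for any number of channels in a family that contains all factorized rates.
Absorption is included for this family. As an application, the Anderson
model on a tube of odd circumference threaded by a flux is solved at weak
disorder. The random phase property conjectured for it is shown to fail,
and its Lyapunov spectrum and localization length are found in closed form.
\end{abstract}

\maketitle

When a wave meets a complex target, part of it returns at once and the rest
leaves after many internal reflections. The optical model, created for
nuclear reactions~\cite{FPW}, assigns the first part to the average
$\langle S\rangle$ of the scattering matrix and treats the second one
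statistically. It is now used for quantum dots, microwave cavities and
elastic bodies as well. Much of its appeal comes from the idea that
$\langle S\rangle$ fixes the fluctuations too. For $n$ channels,
analyticity and maximum entropy lead to Poisson's
kernel~\cite{Hua,MPS,Brouwer}
\begin{equation}
\label{eq:Poisson}
\rho(S)\propto
\left|\det\left(1-\langle S\rangle^\dagger S\right)\right|^{-(\beta n+2-\beta)},
\end{equation}
a density with respect to the circular ensemble $\dd\mu_\beta$. Here
$\beta=1$ for reciprocal systems and $\beta=2$ otherwise.

For a locally periodic system with one channel, Dom\'inguez-Rocha
\emph{et al.}~\cite{DR} identified $\langle S\rangle$ with a fixed point of
the map that adds one cell. Mart\'inez-Arg\"uello \emph{et al.}~\cite{MA}
confirmed this prediction, together with Eq.~(\ref{eq:Poisson}), using
torsional waves in a notched beam. They found numerically that it tolerates
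disorder, and listed more channels and absorption among the extensions
still to be made.

Exact results for disordered guides with several channels mostly assume
that all channels are equivalent. This is so for the DMPK
equation~\cite{DMPK}, for the Laguerre ensemble of absorbing
guides~\cite{Laguerre}, and for the recent solutions of the matrix
white-noise model at any disorder
strength~\cite{FLD,Fyodorov,Grabsch}; Ref.~\cite{Grabsch} leaves
anisotropic channels as an open problem. The Bloch waves of a crystal,
however, have different velocities and scattering rates. For that case
Sadel and Schulz-Baldes~\cite{SSB} proved that a unique weak-disorder
distribution exists when all waves propagate, and identified it for
equivalent channels. R\"omer and Schulz-Baldes~\cite{RSB} conjectured, with
numerical support, that for the Anderson model it is the Haar measure in
the Bloch basis. This ``random phase property'' implies Poisson's kernel.
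On the other hand, the solution of a two-leg ladder~\cite{Xie} shows that
unequal velocities invalidate the DMPK equation.

In this paper we prove that the fixed point gives the optical matrix for
any number of channels, Eq.~(\ref{eq:optical}). We then find the necessary
and sufficient condition for Poisson's kernel, Eq.~(\ref{eq:additive}), and
explicit distributions that replace it, Eqs.~(\ref{eq:kernel}),
(\ref{eq:two}) and (\ref{eq:lossy}). Applied to the Anderson model on a
tube, they disprove the conjecture of Ref.~\cite{RSB} and give the
localization length, Eq.~(\ref{eq:loc}). All results are analytical. They
refer to a fixed frequency and number of channels, with the limit of a long
system taken before that of weak disorder.

Consider a waveguide with $n$ channels, closed by a lossless termination
and loaded with $N$ cells. Between cells a wave is a vector $\psi$ of $n$
incoming and $n$ outgoing amplitudes. Its flux towards the closed end is
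$\psi^\dagger J\psi$, with $J=\mathrm{diag}(1,-1)$. The transfer matrix of
a cell, taken towards the open end, obeys $M^\dagger JM=J$, or
$M^\dagger JM\ge J$ if the cell absorbs. It carries the column space of
$\binom{1}{S_{N-1}}$ into that of $\binom{1}{S_N}$, so
$S_N=M\cdot S_{N-1}$ with
\begin{equation}
\label{eq:map}
M\cdot S=(M_{21}+M_{22}S)(M_{11}+M_{12}S)^{-1}.
\end{equation}
The cells are independent and identically distributed,
\begin{equation}
\label{eq:cells}
M=M_0\left[1+\sigma G_1+\sigma^2G_2+O(\sigma^3)\right],\quad \E\,G_1=0 .
\end{equation}
Here $\E$ is the average over one cell, $\sigma$ is the disorder strength,
and all terms are uniformly bounded. The clean cell $M_0$ is lossless, and
losses may enter at order $\sigma^2$.

The frequency lies in an allowed band, away from band edges and crossings.
That is, $M_0$ has $2p\ge2$ eigenvalues $\ee^{\ii\theta_a}$ on the unit
circle, all simple. Their Bloch waves are normalized to flux $s_a=\pm1$.
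The other waves form a growing and a decaying subspace, each of dimension
$r=n-p$. Each of these carries no flux and is $J$-orthogonal to the
propagating waves. Hence there are $p$ incoming waves, $a=1,\dots,p$, and
$p$ outgoing ones, $a=\bar1,\dots,\bar p$. The bar exchanges the two sets,
and for $\beta=1$ we take $\bar a$ to be the time reverse of $a$.

Let $T$ have the incoming and growing waves as its first $n$ columns, and
the outgoing and decaying waves as the rest. Write $S=T\cdot Z$, call $X$
the $p\times p$ propagating block of $Z$, and call $Y$ the other blocks. A
wave with no growing part and incoming amplitudes $y$ has flux
$|y|^2-|Xy|^2$. Thus $\|X\|\le1$, and $X$ is unitary in the absence of
losses. The same argument, applied to the bilinear form that expresses
reciprocity, makes $X$ symmetric for $\beta=1$. We assume that the
termination binds no surface state at this frequency, so that $Z_0$ is
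finite. The clean cell acts as a linear map $R$, which multiplies $X_{ij}$
by $\ee^{\ii(\theta_{\bar\imath}-\theta_j)}$ and contracts $Y$ by a factor
$\xi<1$ in a suitable norm. For small $\sigma$ it follows by induction that
$\|Y_N\|\le\xi\|Y_{N-1}\|+O(\sigma)$, so $Y=O(\sigma)$ after a transient.

As in Ref.~\cite{DR}, statistics are collected over the iterations of the
map. By $\langle\cdot\rangle$ we denote any limit point, as $N\to\infty$,
of the histogram of $Z_1,\dots,Z_N$ in one sample. By the law of large
numbers for martingales~\cite{Breiman}, with probability one every such
limit is stationary:
\begin{equation}
\label{eq:stat}
\langle \E\,F(Z')\rangle=\langle F(Z)\rangle ,
\end{equation}
where $Z'$ is the image of $Z$ under one more cell.

To obtain the optical matrix, suppose that every sum $\vartheta$ of
$m\ge1$ differences $\theta_{\bar\imath}-\theta_j$ satisfies
$|\ee^{\ii\vartheta}-1|\ge c\,m^{-d}$ for some $c,d>0$. This is true for
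almost all phases, also under the constraint $\theta_{\bar a}=-\theta_a$.
Then, for every polynomial $f$ in the entries of $S$,
\begin{equation}
\label{eq:optical}
\langle f(S)\rangle=f(S_*)+O(\sigma^2),\qquad S_*=T_{21}T_{11}^{-1}.
\end{equation}
The matrix $S_*=T\cdot0$ is a fixed point of the clean map, known as the
reflection matrix of the semi-infinite crystal~\cite{Botten}. For $n=1$ it
is the value tested in Ref.~\cite{MA}.

The proof extends an argument of Pastur and Figotin~\cite{PF}. Write
$f(T\cdot Z)=f(S_*)+f_1(X)+f_2(X,Y)$, with $f_1(0)=0$ and $f_2(X,0)=0$. A
subspace of non-negative flux contains no purely outgoing wave, so $f_1$ is
analytic in a neighborhood of the ball $\|X\|\le1$. Its Taylor term of
degree $m$ is therefore exponentially small in $m$. This term splits into
polynomially many Fourier components under the \emph{phase rotations}
$X\to U_-XU_+$, with $U_\pm$ diagonal and unitary. Each component is
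multiplied by some $\ee^{\ii\vartheta}$ under $R$. Dividing it by
$\ee^{\ii\vartheta}-1$ and summing, we get an analytic $F_1$ with
$F_1\circ R-F_1=f_1$. Since $R$ contracts $Y$, the series
$F_2=-\sum_{l\ge0}f_2\circ R^l$ converges with its derivatives, and
$F_2\circ R-F_2=f_2$. Finally, Eqs.~(\ref{eq:cells}) and (\ref{eq:stat})
give $\langle F\circ R-F\rangle=O(\sigma^2)$ for smooth $F$. Taking
$F=F_1+F_2$ proves Eq.~(\ref{eq:optical}).

We turn to the distribution. For $p=n$, Eq.~(\ref{eq:Poisson}) with
$\langle S\rangle=S_*$ says precisely that $X$ belongs to the circular
ensemble~\cite{Hua,Brouwer}. We keep this meaning of Poisson's kernel for
$p<n$. In a clean system with $p\ge2$ it cannot hold, because the orbits of
$R$ lie on tori of too low a dimension. It is the disorder that selects the
distribution, however weak it may be.

The evanescent waves are eliminated first (see Refs.~\cite{SB,SV} for
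related reductions). At $Y=0$ a cell acts on $X$ through
$\widetilde M=M_{\rm pp}-M_{\rm pg}M_{\rm gg}^{-1}M_{\rm gp}$, where p and
g label the propagating and growing blocks in the Bloch basis. This matrix
describes waves with no decaying part before the cell and no growing part
after it, so it inherits flux conservation and reciprocity. Hence
\begin{equation}
\label{eq:Meff}
\widetilde M=\ee^{\ii\Theta}
\exp\left[\ii\sigma JW+\sigma^2J(\ii W'+A)+O(\sigma^3)\right].
\end{equation}
From now on $J=\mathrm{diag}(s_a)$ and $\Theta=\mathrm{diag}(\theta_a)$.
The matrices $W$, $W'$ and $A$ are Hermitian, $\E\,W=0$, and $A$ represents
the losses. A clean cell makes $X'$ independent of $Y$, so
$\partial_Y\E\,F(X')=O(\sigma^2)$. Setting $Y=0$ thus changes $\E\,F(X')$
only by $O(\sigma^3)$.

Put $\epsilon=2/\beta-1$. For $a\ne b$ and $a'\neq b'$ with
$\theta_a-\theta_b=\theta_{a'}-\theta_{b'}$ modulo $2\pi$, we assume
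\begin{equation}
\label{eq:rates}
\E\,W_{ab}W^*_{a'b'}=w_{ab}\left(\delta_{aa'}\delta_{bb'}
+\epsilon\,\delta_{a\bar b'}\delta_{b\bar a'}\right),
\end{equation}
with all $w_{ab}>0$. For generic phases this merely defines the rates
$w_{ab}$, since reciprocity gives $W_{ab}=W_{\bar b\bar a}$. The rates
follow from the Born approximation for one cell. The $w_{\bar\imath j}$
describe backscattering and the others forward scattering.

Let $\mu$ be a limit point of the law of $X$ as $\sigma\to0$. By
Eq.~(\ref{eq:stat}) it is invariant under $R$, and so under the compact
group that $R$ generates. For an $R$-invariant $F$, the order $\sigma^2$ of
Eq.~(\ref{eq:stat}) states that
$\E[\frac12\partial_{\ii JW}^2+\partial_{J(\ii W'+A)}]F$ has zero mean in
$\mu$. Here $\partial_G$ is the derivative along $\ee^{tG}\cdot X$. We may
average this operator over the group. The result commutes with the group,
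so the statement extends to every smooth $F$. The average retains the
correlations (\ref{eq:rates}) and the diagonal parts of $W$, $W'$ and $A$.
Therefore $\mu$ solves the stationary Fokker--Planck equation of
\begin{equation}
\label{eq:L}
\mathcal L+\partial_{J\alpha}+\mathcal L_0,\qquad
\mathcal L=\tfrac12\E\,\partial_{\ii JW}^2 ,
\end{equation}
where $\alpha$ is the diagonal part of $\E A$. Here and below $W$ has zero
diagonal and covariance (\ref{eq:rates}) for all indices. The operator
$\mathcal L_0$ contains only derivatives along phase rotations. It drops
out for the measures tested below, which are invariant under them. This
averaging follows Ref.~\cite{SSB}.

Suppose first that there are no losses. The matrices $\ii JW$ generate the
Lie algebra of $\mathrm{SU}(p,p)$ for $\beta=2$ and of
$\mathrm{Sp}(2p,\mathbb R)$ for $\beta=1$. These groups act transitively on
the compact connected manifold of the $X$. By H\"ormander's theorem and the
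maximum principle, the stationary equation then has a unique normalized
solution (Ref.~\cite{SSB}, Sec.~2). Any solution that we exhibit is thus
the weak-disorder limit.

Set $\nu=p+\epsilon$, $q=\beta\nu/2$ and $\Phi=\binom1X$. For a positive
$2p\times2p$ matrix $H$ consider the measure
\begin{equation}
\ee^{-qg}\,\dd\mu_\beta(X),\qquad g=\ln\det\Phi^\dagger H\Phi .
\end{equation}
A lossless map of the form (\ref{eq:map}) has Jacobian
$|\det(M_{11}+M_{12}X)|^{-2q}$ with respect to $\dd\mu_\beta$~\cite{Hua}.
Consequently the substitution $X\to M\cdot X$ in this measure only replaces
$H$ by $M^\dagger HM$. Take $M=\ee^{\ii tJW}$ and let dots denote
derivatives at $t=0$. Then
\begin{gather}
\label{eq:FP}
\ee^{qg}\mathcal L^\dagger \ee^{-qg}
=\tfrac q2\left(q\,\E\,\dot g^2-\E\,\ddot g\right),\\
\dot g=\tr P\dot H,\qquad \ddot g=\tr P\ddot H-\tr(P\dot H)^2,\nonumber
\end{gather}
with $P=\Phi(\Phi^\dagger H\Phi)^{-1}\Phi^\dagger$.

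We choose $H=\mathrm{diag}(h_a)$ and write $\omega_a=s_ah_a$. For $\beta=1$
we take $h_{\bar a}=h_a$, so that $P_{ab}=P_{\bar b\bar a}$. One has
$\dot H_{ab}=\ii(\omega_a-\omega_b)W_{ab}$ and
$\ddot H=\ii(\dot HJW-WJ\dot H)$. With
$C_{ab}=w_{ab}(\omega_a-\omega_b)^2$, Eq.~(\ref{eq:rates}) gives
\begin{subequations}
\label{eq:moments}
\begin{align}
\E(\tr P\dot H)^2&=\frac2\beta\sum_{a,b}C_{ab}|P_{ab}|^2,\label{eq:mA}\\
\E\tr(P\dot H)^2&=\sum_{a,b}C_{ab}
\left(P_{aa}P_{bb}+\epsilon|P_{a\bar b}|^2\right),\label{eq:mB}\\
\E\,\ddot H_{aa}&=2\sum_{b\neq a} w_{ab}(1+\epsilon\delta_{b\bar a})
s_b(\omega_b-\omega_a),\label{eq:mC}
\end{align}
\end{subequations}
and $\E\,\ddot H$ is diagonal.

Poisson's kernel corresponds to $H=1$. Then $C_{ab}=4w_{ab}$ for
backscattering and $C_{ab}=0$ for forward scattering, while
$P=\frac12\Phi\Phi^\dagger$ has diagonal blocks equal to $\frac12$. So
$\E\,\ddot g$ does not depend on $X$, and
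\begin{equation}
\label{eq:L1}
\mathcal L^\dagger1=\frac{2q^2}{\beta}\sum_{i,j}
w_{\bar\imath j}|X_{ij}|^2+\text{const}.
\end{equation}
This function has zero mean, so it vanishes exactly when the sum is
constant. For $\beta=2$, comparing permutation matrices that differ by one
transposition forces
$w_{\bar\imath j}+w_{\bar kl}=w_{\bar\imath l}+w_{\bar kj}$. For $\beta=1$,
comparing the identity with a transposition forces
$2w_{\bar\imath j}=w_{\bar\imath i}+w_{\bar\jmath j}$. In both cases
\begin{equation}
\label{eq:additive}
w_{\bar\imath j}=x_i+y_j
\end{equation}
for some numbers $x_i$, $y_j$. Conversely, for such rates the sum is
constant by unitarity (a form of Hua's equations for the
kernel~\cite{Hua}). Hence \emph{Poisson's kernel is the weak-disorder
distribution if and only if Eq.~(\ref{eq:additive}) holds}. The condition
is automatic for one channel, in accord with Ref.~\cite{MA}, and for
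equivalent channels. It fails for generic rates as soon as $p\ge2$.

The freedom in $H$ solves a different family. Suppose that there are
$h_a>0$ and real $u_a$, both even under the bar if $\beta=1$, such that
\begin{equation}
\label{eq:family}
w_{ab}\,(h_b-s_as_bh_a)=u_a-s_as_bu_b\qquad(a\ne b).
\end{equation}
All factorized rates $w_{ab}=u_au_b$ are of this kind, with $h_a=1/u_a$.
Equation~(\ref{eq:family}) implies
\begin{gather}
\label{eq:C}
C_{ab}=u_ah_b+u_bh_a-s_as_b(u_ah_a+u_bh_b),\\
\E\,\ddot H=4\nu u-2J\tr Ju,\qquad u=\mathrm{diag}(u_a).\nonumber
\end{gather}
For later use let $\Phi$ have any number $k\le p$ of independent columns,
with $\Phi^\dagger J\Phi=0$ (only $k=p$ is needed for $\beta=1$). Then
$PHP=P$, $PJP=0$, $\tr HP=k$ and $\tr JP=0$. The sums of $C_{ab}$ against
$|P_{ab}|^2$, $|P_{a\bar b}|^2$ and $P_{aa}P_{bb}$ that occur in
Eq.~(\ref{eq:moments}) reduce to $2\tr uP$, $2\tr uP$ and $2k\tr uP$,
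respectively. Thus
\begin{equation}
\label{eq:balance}
\E\,\dot g^2=\frac4\beta\tr uP,\qquad
\E\,\ddot g=2(\nu+p-k)\tr uP .
\end{equation}
For $k=p$ the two terms of Eq.~(\ref{eq:FP}) cancel. \emph{For the rates
(\ref{eq:family}), the weak-disorder density is therefore}
\begin{equation}
\label{eq:kernel}
\rho(X)\propto
\det\left(h_++X^\dagger h_-X\right)^{-(\beta p+2-\beta)/2},
\end{equation}
where $h_+$ and $h_-$ are the incoming and outgoing blocks of $H$. The law
of $S=T\cdot(X\oplus0)$ has the same optical matrix as Poisson's kernel,
and it too is fixed by a single cell.

For $p=2$ no condition on the rates is needed. The only invariant of the
phase rotations is the mode conversion probability $\tau=|X_{12}|^2$. In
the circular ensemble it has density $\frac\beta2\tau^{\beta/2-1}$ and mean
$\beta/2q$, with $q=1+\beta/2$. From
$\dot X=-\ii(W_{-+}+W_{--}X+XW_{++}+XW_{+-}X)$, unitarity and
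Eq.~(\ref{eq:rates}), one finds
$\E\,\dot\tau^2=\frac4\beta\tau(1-\tau)D(\tau)$, where
\begin{equation}
D=w_{12}+w_{\bar1\bar2}+(w_{\bar11}+w_{\bar22})\tau
+(w_{\bar12}+w_{\bar21})(1-\tau).
\end{equation}
Equation~(\ref{eq:L1}) becomes
\[
\tfrac\beta2\tau^{\beta/2-1}\mathcal L^\dagger1
=qD'\,\frac{\dd}{\dd\tau}\left[\tau^{\beta/2}(1-\tau)\right].
\]
Given $\rho(\tau)$ and a test function $F(\tau)$, let $\Psi'=\rho F'$. Then
$\rho\mathcal LF=\mathcal L\Psi-\frac12\rho'F'\,\E\,\dot\tau^2$, and an
integration by parts gives
\[
\int\rho\,\mathcal LF\,\dd\mu_\beta
=-\int_0^1\tau^{\beta/2}(1-\tau)\left(qD'\rho+D\rho'\right)F'\dd\tau .
\]
Since $\mathcal L^\dagger\rho$ depends only on $\tau$, it vanishes for
$\rho\propto D^{-q}$. \emph{For two propagating channels with arbitrary
rates, the density of $\tau$ is}
\begin{equation}
\label{eq:two}
\mathcal P(\tau)\propto\tau^{\beta/2-1}D(\tau)^{-1-\beta/2}.
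\end{equation}
The effect is sizable. For $\beta=1$ and factorized rates with $h_1=4h_2$,
the ratio to Poisson's prediction drops by the factor $64/125$ between
$\tau=0$ and $\tau=1$.

We now apply these results to the Anderson model of Ref.~\cite{RSB}, a
tight-binding tube threaded by a flux,
\begin{multline}
\psi_{N+1,y}+\psi_{N-1,y}+\ee^{\ii\varphi}\psi_{N,y+1}
+\ee^{-\ii\varphi}\psi_{N,y-1}\\
=(E-\sigma V_{N,y})\psi_{N,y},
\end{multline}
with $y$ defined modulo $n$. The $V_{N,y}$ are independent, identically
distributed and bounded, with zero mean and unit variance. We take $n$ odd
and $\varphi\notin(\pi/n)\mathbb Z$, so the transverse energies
$E_j=2\cos(2\pi j/n+\varphi)$ are distinct. Channel $j$ propagates if
$E-E_j=2\cos\theta_j$ with $0<\theta_j<\pi$. Its velocity is
$v_j=2\sin\theta_j$, and $\theta_{\bar\jmath}=-\theta_j$. If $j_a$ is the
channel of wave $a$,
\begin{equation}
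W_{ab}=\frac{\hat V(j_a-j_b)}{\sqrt{v_av_b}},\quad
\hat V(m)=\frac1n\sum_yV_y\,\ee^{-2\pi\ii my/n}.
\end{equation}

The derivatives $\dd\theta_j/\dd E=-1/v_j$ diverge at different thresholds,
so no linear relation among the $\theta_j$ and $\pi$ holds identically in
$E$. By analyticity they are rationally independent for almost every $E$.
The only coincidence to be checked in Eq.~(\ref{eq:rates}) is then
$(a',b')=(\bar b,\bar a)$ with $j_a\ne j_b$. Its correlation is
proportional to $\E\,\hat V(j_a-j_b)^2$, which is zero because $n$ is odd.
So Eq.~(\ref{eq:rates}) holds with $\beta=2$ and $w_{ab}=1/(nv_av_b)$.
These rates satisfy Eq.~(\ref{eq:family}) with $h_a=v_a$ and
$u_a=1/(nv_a)$, whence
\begin{equation}
\label{eq:tube}
\rho(X)\propto\det\left(v+X^\dagger vX\right)^{-p},\qquad
v=\mathrm{diag}(v_j).
\end{equation}
They are additive only if all the velocities coincide. The random phase
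property, which requires a constant $\rho$, thus fails at almost every
energy with two or more propagating channels.

The Lyapunov exponents $\gamma_1\ge\dots\ge\gamma_n$ of the tube follow
from the case $k\le p$ of Eq.~(\ref{eq:balance}). The sum
$\Gamma_m=\gamma_1+\dots+\gamma_m$ is the growth rate of the volume of
almost every $m$-dimensional subspace of zero flux~\cite{SB,RSB}. Take
$m=r+k$, and start near the sum of the growing subspace and the column
space of a $2p\times k$ matrix $\Phi$ with $\Phi^\dagger J\Phi=0$. The
clean cell contracts the deviation from this form. Like $Y$, the deviation
is then $O(\sigma)$ and affects averages over a cell at order $\sigma^3$.
Without it, a cell multiplies the volume by $|\det M_{\rm gg}|$ and by the
change of $\ee^{g/2}$ under $\widetilde M$. The first factor accounts for
$\Gamma_r$, and phase rotations do not contribute to the second.

The averaging and uniqueness arguments apply unchanged, because
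$\mathrm{SU}(p,p)$ is transitive on these column spaces. Consider the image
on them of $\delta(\Phi^\dagger J\Phi)\ee^{-\tr\Phi^\dagger H\Phi}\dd\Phi$.
A lossless cell again only replaces $H$ by $M^\dagger HM$. Under a change
of basis $\Phi\to\Phi B$, the measure $\delta(\Phi^\dagger J\Phi)\dd\Phi$
is multiplied by $|\det B|^{2(2p-k)}$, so integrating over $B$ leaves a
density proportional to $\ee^{-(2p-k)g}$. It is stationary, by
Eqs.~(\ref{eq:FP}) and (\ref{eq:balance}) with $q=2p-k$. If $\mathcal Z_k$
is its total mass, then up to $o(\sigma^2)$
\begin{align}
\Gamma_{r+k}-\Gamma_r&=\frac{\sigma^2}{4}\langle\E\,\ddot g\rangle
=\frac{\sigma^2}{2}(2p-k)\langle\tr uP\rangle\nonumber\\
&=-\frac{\sigma^2}{2}\sum_au_a\frac{\partial\ln\mathcal Z_k}{\partial h_a}.
\end{align}
With $h_a=(v_a^2+x)^{1/2}$, the operator $\sum_au_a\partial/\partial h_a$
equals $(2/n)\partial_x$ at $x=0$. Write the delta function as a Fourier
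integral over Hermitian $k\times k$ matrices $\Lambda$. The Gaussian
integral over $\Phi$ gives
\[
\mathcal Z_k\propto\int\dd\Lambda\prod_{j}\det(\Lambda^2+v_j^2+x)^{-1}
\propto\prod_{l=0}^{k-1}\kappa_l(x).
\]
The last step is the standard evaluation of a unitary
ensemble~\cite{Mehta}: $\kappa_l$ is the squared norm of the monic
orthogonal polynomial of degree $l$ for the weight
$\prod_j(\lambda^2+v_j^2+x)^{-1}$ on the real line. The index $j$ runs over
the propagating channels. For $k=1,\dots,p$ we obtain
\begin{equation}
\label{eq:lyap}
\gamma_{r+k}=-\frac{\sigma^2}{n}\,
\partial_x\ln\kappa_{k-1}(x)\Big|_{x=0}+o(\sigma^2).
\end{equation}
A logarithmic derivative of this type was found for equivalent channels by
Grabsch~\cite{Grabsch}.

The smallest exponent is elementary. The weight is $|\Pi|^{-2}$, with
$\Pi=\prod_j(\lambda+\ii h_j)$. Closing the contour in the upper half plane
gives, for $l\le p-1$,
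\[
\int\lambda^l\,\frac{\mathrm{Im}\,\Pi}{|\Pi|^2}\,\dd\lambda
=-\int\mathrm{Im}\,\frac{\lambda^l}{\Pi}\,\dd\lambda=\pi\delta_{l,p-1}.
\]
So $\mathrm{Im}\,\Pi/\sum_jh_j$ is the monic orthogonal polynomial of
degree $p-1$, and $\kappa_{p-1}=\pi/\sum_jh_j$. The inverse localization
length is
\begin{equation}
\label{eq:loc}
\gamma_n=\frac{\sigma^2}{2n}\,\frac{\sum_jv_j^{-1}}{\sum_jv_j}+o(\sigma^2).
\end{equation}
For $n=1$ this is the familiar $\sigma^2/(8\sin^2\theta)$~\cite{PF}. The
random phase property gives instead
$\sigma^2(\sum_jv_j^{-1})^2/(2np^2)$~\cite{RSB}. By the Cauchy--Schwarz
inequality that value is too large unless all the velocities are equal.

It remains to include the losses in the distribution;
Eq.~(\ref{eq:optical}) already allows for them. Let the rates obey
Eq.~(\ref{eq:family}), for either $\beta$, and let $\alpha=\eta u>0$. In
the tube this is uniform absorption, $E\to E+\ii\sigma^2\eta/n$. For one
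reciprocal channel it is no restriction. The diffusion (\ref{eq:L}) is a
smooth random flow on the ball $\|X\|\le1$, so a solution of its stationary
equation is an invariant measure. Over a unit length the flow is an
analytic map of the closed ball into its interior, because $\alpha>0$. Such
a map strictly contracts the Carath\'eodory distance~\cite{EH}. Successive
maps are independent and identically distributed, so any two orbits merge
and the invariant measure is unique.

Define $Q=\Phi(1-X^\dagger X)^{-1}\Phi^\dagger$ with $\Phi=\binom1X$. It
satisfies $QJQ=Q$ and $\tr JQ=p$, and for $\beta=1$ also
$Q_{ab}=Q_{\bar b\bar a}$ when $a\ne b$. A lossless cell sends $Q$ to
$MQM^\dagger$ and preserves the measure
$\det(1-X^\dagger X)^{-\beta\nu}\dd X$, with $\dd X$ flat~\cite{Hua}.
Relative to this measure we try $\rho=\ee^{-\zeta\tr HQ}$.
Equation~(\ref{eq:mA}), with $Q$ in place of $P$, and Eq.~(\ref{eq:C}) give
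$\mathcal L^\dagger\rho/\rho=2\zeta^2K_1/\beta-\zeta K_2$, where
\begin{align*}
K_1&=\tr uQHQ-\tr JuHQ,\\
K_2&=2\nu\tr uQ-p\tr Ju .
\end{align*}
Along the field $\partial_{J\alpha}$ one has
$\dot Q=\eta(JuQ+QuJ-2QuQ)$, so $\tr H\dot Q=-2\eta K_1$. The same field is
$\dot X=-\eta(u_-X+Xu_+)$. Its flat divergence is $-\beta\nu\eta\tr u$, and
it changes $\ln\det(1-X^\dagger X)$ at the rate $2\eta(\tr uQ-\tr u_+)$.
Since $\epsilon\tr Ju=0$, its divergence in the invariant measure is
$-\beta\eta K_2$. The losses therefore add $\beta\eta K_2-2\zeta\eta K_1$,
and the total factorizes as
\[
(\zeta-\beta\eta)\left(2\zeta K_1/\beta-K_2\right).
\]
It vanishes for $\zeta=\beta\eta$. No boundary terms arise, since $\rho$
decays faster than any power as $\|X\|\to1$. \emph{With losses, the
weak-disorder density with respect to $\dd X$ is}
\begin{equation}
\label{eq:lossy}
\mathcal P(X)\propto
\frac{\ee^{-\beta\eta\tr\left[(h_++X^\dagger h_-X)(1-X^\dagger X)^{-1}\right]}}
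{\det(1-X^\dagger X)^{\beta p+2-\beta}} .
\end{equation}
For equal $h_a$ this is the Laguerre ensemble of Ref.~\cite{Laguerre}.
Otherwise the reflection eigenvalues and eigenvectors are correlated.

Concluding remarks and outlook. The prediction tested in Ref.~\cite{MA} has
two parts, and they behave differently when more channels open. The optical
matrix remains the fixed point of the clean cell, up to terms of order
$\sigma^2$. The fluctuations, however, retain the ratios of the scattering
rates even as the disorder tends to zero, and Poisson's kernel survives
only under the condition (\ref{eq:additive}). Equation~(\ref{eq:two}) could
be tested in a beam whose irregular notches couple torsional and
compressional waves, or in a two-mode microwave guide, by extracting $X$
from the measured $S$ with the Bloch waves of the clean cell. Our proofs do
not cover strong disorder, band edges, or the histogram over a single
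resonance of a finite sample. Closed forms also remain to be found for
three or more channels with rates outside Eqs.~(\ref{eq:additive}) and
(\ref{eq:family}), and for the Anderson tube without flux or with even
circumference.

\end{document}
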